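\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Interpolation of Power Mappings of Arbitrary Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M_j)$ be any strictly increasing sequence of positive integers, and let $r_j\to\infty$ with $r_{j+1}\geq r_j\exp(\delta/M_j)$. We construct an entire function $f$ with prescribed singular values, and a quasiconformal map $\phi$, such that $f\circ\phi$ is a multiple of $z^{M_j}$ on the $j$-th of the annuli determined by these data. The dilatation of $\phi$ is bounded in terms of $\delta$ alone, and $\phi(z)/z\to1$ at infinity. This removes both restrictions on the degrees from a theorem of Burkart and Lazebnik. We also obtain a rate of convergence which in general is optimal up to a power of a logarithm, and we give an application to wandering domains.
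\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many examples in function theory and dynamics are entire functions which resemble a monomial on each of a sequence of annuli, with the degree growing from one annulus to the next. Baker's wandering domain \cite{Bak76} and Bishop's Julia set of dimension $1$ \cite{Bis18} arise in this way from infinite products. The doubly connected wandering domains of Kisaka and Shishikura \cite{KS08} arise in this way from quasiconformal surgery.

Burkart and Lazebnik \cite{BL23} proved a general existence theorem of this kind. In it the degrees $M_j$, the radii $r_j$ and the singular values are prescribed, and the monomials are matched exactly after a quasiconformal change of variable $\phi$. Their theorem restricts the growth of the degrees from both sides, through the conditions
\begin{equation}\label{old}
\sup_j\frac{M_{j+1}}{M_j}<\infty\qquad\textrm{and}\qquad\sum_j\frac1{M_j}<\infty.
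\end{equation}
The first is needed for their construction, and the second is added to obtain $\phi(z)/z\to1$. The first fails for $M_j=j!$ and the second for $M_j=j$. We show that both can be dropped. The hypothesis that remains says only that the annuli on which the monomials are prescribed are non-empty and tend to infinity.

\begin{definition}\label{permissible}
Let $0<\delta\leq\pi$. A strictly increasing sequence $(M_j)_{j=1}^\infty$ of positive integers and a sequence $(r_j)_{j=1}^\infty$ of positive reals are \emph{$\delta$-permissible} if
\[ r_{j+1}\geq \exp(\delta/M_j)\cdot r_j\ \textrm{ for all } j,\qquad\textrm{and}\qquad r_j\to\infty. \]
To such sequences we attach the function
\begin{equation}\label{eps}
\varepsilon(r):=\sup_{j\geq1}\ \frac{(\log 2M_j)^7}{M_j}\cdot\min\Big\{1,\frac{r_j}{r}\Big\},\qquad r>0.
\end{equation}
It is non-increasing, and it tends to $0$ as $r\to\infty$ because $M_j\to\infty$.
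\end{definition}

\begin{thmx}\label{mainthm}
Let $(M_j)$, $(r_j)$ be $\delta$-permissible and $c\in\C\setminus\{0\}$. Put $r_0:=0$, $M_0:=1$, $c_1:=c$ and $c_{j+1}:=c_jr_j^{M_j-M_{j+1}}$. There are a transcendental entire function $f$ and a $K$-quasiconformal map $\phi:\C\to\C$ fixing $0$ with the following properties.
\begin{enumerate}
\item For every $j\geq1$,
\[ f\circ\phi(z)=c_jz^{M_j}\quad\textrm{ for }\ r_{j-1}\exp(\delta/M_{j-1})\leq|z|\leq r_j. \]
\item The function $f$ has no finite asymptotic values, and its value at every non-zero critical point is one of the numbers $\pm c_jr_j^{M_j}$, $j\geq1$.
\item For every $z\neq0$,
\[ \Big|\log\frac{\phi(z)}{z}\Big|\leq C\,\varepsilon(|z|). \]
In particular, $\phi(z)/z\to1$ as $z\to\infty$.
\end{enumerate}
The constants $K$ and $C$ depend only on $\delta$.
\end{thmx}

\begin{rem}
Theorem A of \cite{BL23} gives (1) and (2) for $\delta=\pi$ under the first condition in (\ref{old}), with $K$ depending on $\sup_jM_{j+1}/M_j$. Under both conditions it gives $\phi(z)/z\to1$, without a rate. The only earlier rate we know of is in \cite{BL21}. It concerns $M_j=2^j$ with one particular sequence of radii, and has the form $O(2^{-\sqrt{\log\log|z|}/p})$ for $p>2$. The second condition in (\ref{old}) cannot simply be deleted for the functions built in \cite{BL23}, so a different construction is required (Remark \ref{oldfails}).
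\end{rem}

For $M_j=j$ and $r_j=100^j$, the bound in (3) is $O((\log j)^7/j)$ when $|z|$ is comparable to $r_j$. Our second result shows that no construction can do better than $(\log j)/j$ there, even if the singular values are left free. We do not know the best power of the logarithm in (\ref{eps}).

\begin{thmx}\label{sharp}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, $r>0$ and $a\neq0$. Let $f$ be entire and let $\phi$ be a homeomorphism of $\C$ fixing $0$. Suppose that $f\circ\phi(z)=az^n$ for $r/4\leq|z|\leq r$, and that $f\circ\phi(z)=az^{n+1}/r$ for $r\exp(\pi/n)\leq|z|\leq4r$. Then
\[ \max_{r/4\leq|z|\leq4r}\Big|\log\frac{\phi(z)}{z}\Big|\geq\frac{\log n}{3n}. \]
\end{thmx}

We follow the plan of \cite{BL23}. We join consecutive monomials across thin annuli to obtain a quasiregular map $h$, and we straighten $h$ by the Measurable Riemann Mapping Theorem. To pass from $z^n$ to $z^M$ one cuts the thin annulus along trees with $M-n$ edges in total. The trees in \cite{BL23} are radial segments, and the dilatation then grows with $M/n$. That branching trees can keep the dilatation bounded is the central idea of Bishop's quasiconformal folding \cite{Bis15}, and our bound on $K$ is an instance of that idea. We give a version in which the maps are explicit, and we use no theorem from \cite{Bis15}.

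The main new point is conclusion (3). When $M_j=j$, the dilatation of $h$ is of order one on a fixed proportion of every thin annulus, and the moduli of these annuli have infinite sum. So neither the Teichm\"uller--Wittich--Belinskii Theorem nor its refinement by Gutlyanski\u{\i} and Martio \cite{GM03} applies. However, away from the trees $h$ differs from a monomial essentially by a shear, whose profile is the discrepancy function of the positions of the trees. We place the trees so that the shears of successive annuli nearly cancel. We then remove the shears by an explicit change of the angular variable, in the manner of a corrector in homogenization. The remaining Beltrami coefficient is small in mean square, and an inequality of Shishikura \cite{Shi18} finishes the proof. That inequality was applied to the construction of entire functions in \cite{MS20} and \cite{BL21}.

Section \ref{prelim} states Shishikura's inequality and an estimate for its kernel. Section \ref{interp} constructs the interpolation between two power maps. Theorems \ref{mainthm} and \ref{sharp} are proved in Section \ref{entire}. In Section \ref{dynamics} we obtain multiply connected wandering domains for every sequence of degrees.

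\section{Preliminaries}\label{prelim}

\begin{notation}
We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $\delta$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Logarithms of quotients such as $\phi(z)/z$ are principal values. We work on the cylinder $\Cyl:=\C/2\pi i\Z$, with coordinate $\zeta=t+i\theta$ and area element $\dd A$. On $\Cyl$, $|\zeta|$ denotes the distance to $0$. A \emph{branched point} of a quasiregular map is a point near which it is not injective. For the basic theory of quasiconformal maps we refer to \cite{LV73}.
\end{notation}

\begin{thm}[{\cite[Lemma 9]{Shi18}}]\label{key}
For each $K>1$ there are $\delta_1\in(0,1)$ and $C_K$ as follows. Let $\Phi:\C\to\C$ be $K$-quasiconformal with $\Phi(0)=0$ and Beltrami coefficient $\mu$. Let $0<|z_2|\leq\delta_1|z_1|$, and put $\varphi(z):=z_1/(z(z-z_1)(z-z_2))$. Then the distance in $\Cyl$ between $\log(\Phi(z_1)/z_1)$ and $\log(\Phi(z_2)/z_2)$ is at most
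\[ C_K\left(\left|\iint_\C\frac{\mu\varphi}{1-|\mu|^2}\,\dd x\,\dd y\right|+\iint_\C\frac{|\mu|^2|\varphi|}{1-|\mu|^2}\,\dd x\,\dd y\right). \]
\end{thm}

We use this in logarithmic coordinates, where the relevant kernel is $\kappa(\zeta):=1/(1-e^{-\zeta})$. It has a single pole on $\Cyl$, which is simple with residue $1$, and
\begin{equation}\label{kappa}
|\kappa(\zeta)|\asymp\frac{\min\{1,e^t\}}{\min\{1,|\zeta|\}},\qquad|\kappa'(\zeta)|\lesssim\frac{e^{-|t|}}{\min\{1,|\zeta|\}^2}.
\end{equation}

\begin{cor}\label{keycor}
Let $\Phi:\C\to\C$ be $K$-quasiconformal and conformal near $0$ and $\infty$, with $\Phi(0)=0$ and $\Phi(z)/z\to1$ at $\infty$. Let $\nu$ be the Beltrami coefficient of $\Phi\circ\exp$ on $\Cyl$. Then for all $\zeta_0$,
\[ \Big|\log\frac{\Phi(e^{\zeta_0})}{e^{\zeta_0}}\Big|\leq C_K'\left(\Big|\iint_\Cyl\nu\,\kappa(\zeta-\zeta_0)\,\dd A\Big|+\iint_\Cyl|\nu|^2|\kappa(\zeta-\zeta_0)|\,\dd A\right). \]
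\end{cor}

\begin{proof}
Take $z_2=e^{\zeta_0}$ in Theorem \ref{key} and let $z_1\to\infty$. With $z=e^\zeta$ we have $\mu\varphi\,\dd x\,\dd y=\nu z^2\varphi\,\dd A$ and $z^2\varphi(z)\to-\kappa(\zeta-\zeta_0)$. Dominated convergence applies since $\nu$ has compact support. Removing the denominator $1-|\nu|^2$ costs a multiple of the second integral.
\end{proof}

The next lemma reduces such integrals to integrals along the lines $\theta=\mathrm{const}$.

\begin{lem}\label{kernel}
Let $u$ be a measurable function with $|u|\lesssim1$ and compact support in $\{t\leq b\}$. Suppose that $|\int_Iu(t,\theta)\,\dd t|\leq\eta$ for almost every $\theta$ and all intervals $I$, where $0<\eta\lesssim1$. Then for $\zeta_0=t_0+i\theta_0$,
\[ \Big|\iint_\Cyl u\,\kappa(\zeta-\zeta_0)\,\dd A\Big|\lesssim\eta\log\Big(2+\frac1\eta\Big)\cdot\min\{1,e^{b-t_0}\}. \]
The same holds with $|\kappa|$ in place of $\kappa$.
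\end{lem}

\begin{proof}
Integrate by parts in $t$. For either kernel, the integral over an interval $I$ of a line $\theta=\mathrm{const}$ is at most $\eta\,(\sup_I|\kappa|+\int_I|\kappa'|\,\dd t)$ in modulus. If $b\leq t_0-1$, this is $\lesssim\eta e^{b-t_0}$ by (\ref{kappa}), and we are done. Otherwise remove the square of half-side $\eta':=\min\{\eta,1\}$ centered at $\zeta_0$, which contributes $\lesssim\eta$. What remains of the line with angle $\theta$, where $|\theta-\theta_0|\leq\pi$, contributes $\lesssim\eta/\max\{\eta',|\theta-\theta_0|\}$. Now integrate in $\theta$.
\end{proof}

\section{Interpolation of Power Maps}\label{interp}

In this Section we fix positive integers $n<M$ and put $d:=M-n$. We interpolate between $z^n$ and $z^M$ in the annulus $A:=\{\zeta\in\Cyl:0<t<\delta/n\}$. For $0\leq k<n$, the \emph{$k$-th cell} is the part of $A$ where $2\pi k/n\leq\theta<2\pi(k+1)/n$.

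\begin{definition}\label{forest}
Let $m_0,\dots,m_{n-1}$ be non-negative integers with sum $d$. A \emph{forest} $F$ consists, for each $k$ with $m_k>0$, of a tree with $m_k$ straight edges. This tree lies in the interior of the $k$-th cell, except for one vertex, its \emph{root}, at $i\pi(2k+1)/n$.

Walk once along the inner boundary of $A\setminus F$, starting from $\zeta=0$ in the direction of increasing $\theta$ and going around each tree. Define a parameter $\Theta$ along the walk as follows. It starts at $0$, and $\dd\Theta=n\,\dd\theta$ on the circle $t=0$. Along each side of each edge it increases by $\pi$, at constant speed. Its total increase is thus $2\pi M$.
\end{definition}

\begin{rem}\label{theta}
On the circle $t=0$ we have $e^{i\Theta}=e^{n\zeta}$, and at each vertex $\Theta\in\pi\Z$. An interior point of an edge is visited twice, and the two values of $e^{i\Theta}$ there are complex conjugate. Indeed, if the first visit is at $\Theta=\pi(a+x)$ with $a\in\Z$ and $0<x<1$, and $m$ edges lie beyond the given edge, then the second is at $\pi(a+2m+2-x)$.
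\end{rem}

\begin{definition}\label{unfolding}
An \emph{unfolding} of $F$ is a piecewise bi-Lipschitz quasiconformal homeomorphism $\psi_0:A\setminus F\to A$ whose boundary values carry the walk homeomorphically onto the circle $t=0$, and such that:
\begin{enumerate}
\item the dilatation of $\psi_0$ is $\lesssim1$;
\item $\psi_0$ is the identity on $t=\delta/n$ and fixes the points $2\pi ik/n$;
\item $\Theta$, transported by $\psi_0$ to a function $\Theta(\theta)$ on $t=0$, is Lipschitz with $\Theta'\asymp M$ almost everywhere.
\end{enumerate}
\end{definition}

We construct unfoldings in the coordinates $(x,y)$ given by $t=\delta(1-x)/(2n)$ and $\theta=2\pi y/n$. These distort angles by an amount depending only on $\delta$. The annulus is now $-1<x<1$, its inner circle is $x=1$, and the cells are $k\leq y<k+1$. The first construction is a variant of the one in \cite{BL23}.

\begin{lem}\label{small}
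Suppose that $d<4n$ and that $m_k\leq12$ for all $k$. Then there is a forest with an unfolding which is the identity on each cell with $m_k=0$.
\end{lem}

\begin{proof}
If $m_k>0$, take for the tree the segment $[0,1]\times\{k+\frac12\}$, cut into $m_k$ equal edges. Define a homeomorphism of the boundary of the rectangle $[-1,1]\times[k,k+\frac12]$ as follows. It is the identity on the sides $x=-1$ and $y=k$. It stretches $[-1,0]\times\{k+\frac12\}$ affinely onto the whole top side. It sends the tree and the side $x=1$ affinely onto the upper and the lower half of the side $x=1$, respectively.

Extend this map to the rectangle by coning from the center, and to the cell by reflection in $y=k+\frac12$. Up to translation, the same piecewise linear map is used in every non-empty cell. The derivative $\Theta'$ takes only the values $n$, $2n$ and $2nm_k$, all of which are $\asymp M$.
\end{proof}

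\begin{lem}\label{big}
Suppose that $d\geq4n$, and let $m_k:=\lfloor d(k+1)/n\rfloor-\lfloor dk/n\rfloor$. Then there is a forest with an unfolding.
\end{lem}

\begin{proof}
Choose $p\geq1$ with $4^p\leq d/n<4^{p+1}$, so that $4^p\leq m_k\leq4^{p+1}$. Put $\rho:=2^{-p}$ and
\[ F:=\bigcup_{l=0}^{p-1}\big\{(x,y):2^{-l-1}\leq x\leq2^{-l},\ y\in2^{-l}\Z\pm x/2\big\}. \]
In each cell this is a binary tree rooted at $(1,k+\frac12)$, with $2^{l+1}$ straight branches at level $l$. For $l\leq p-2$, cut each branch of level $l$ into $2^l$ equal edges. This uses fewer than $4^{p-1}$ edges per cell. Share the remaining edges of the cell as evenly as possible among its $2^p$ branches of level $p-1$. Then every branch of level $l$ is cut into between $2^l$ and $2^{l+3}$ equal edges.

For $a\in\rho\Z$, let $b$ be the largest of the numbers $1,\frac12,\dots,\rho$ for which $a\in b\Z$. Put
\[ \omega(x):=\min\{x,2b-x\},\qquad\ell(x):=\big(\rho/\min\{x,b\}\big)^2. \]
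The set $A\setminus F$ is the disjoint union of the band $-1<x<\rho$ and the \emph{channels}
\[ V_a:=\{(x,y):\rho\leq x<\min\{1,2b\},\ |y-a|<\omega(x)/2\}. \]
Let $\psi_1$ be the identity on the band, and on $V_a$ let
\[ \psi_1(x,y)=(x',y'):=\big(2\rho-\ell(x)\omega(x),\ a+\ell(x)(y-a)\big). \]
The two definitions agree on $x=\rho$. Since $(\ell\omega)'=-\ell$, the derivative of $\psi_1$ on $V_a$ is
\[ \ell(x)\begin{pmatrix}1&0\\ (y-a)\ell'(x)/\ell(x)&1\end{pmatrix},\qquad\textrm{where }\Big|(y-a)\frac{\ell'(x)}{\ell(x)}\Big|\leq1. \]
So the dilatation of $\psi_1$ is bounded by an absolute constant.

The map $\psi_1$ sends $V_a$ homeomorphically onto the triangle $\{x'\geq\rho,\ |y'-a|<\rho-x'/2\}$, whose tip is cut off at $x'=2\rho-\rho^2$ when $b=1$. Hence $\psi_1$ maps $A\setminus F$ onto a domain $\{-1<x'<\gamma(y')\}$, where $\gamma$ is $2$-Lipschitz with values in $[\rho,2\rho]$. Let $\psi_0$ be $\psi_1$ followed by the uniformly bi-Lipschitz map
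\[ (x',y')\mapsto\Big(-1+\frac{2(x'+1)}{\gamma(y')+1},\ y'\Big). \]
Conditions (1) and (2) of Definition \ref{unfolding} hold.

It remains to check (3). Along a side of a branch of level $l$ we have $|\dd y'/\dd x|=\ell(x)/2\asymp4^{l-p}$ and $|\dd\Theta/\dd x|\asymp4^l$. Along $x=1$ we have $\dd y'/\dd y=4^{-p}$ and $\dd\Theta/\dd y=2\pi$. In both cases $\dd\Theta/\dd y'\asymp4^p\asymp M/n$, which is (3).
\end{proof}

To close up the cuts we use a map which plays the role of the map $\sigma$ of \cite{BiL19} and \cite{BL23}.

\begin{definition}\label{J}
Fix a bi-Lipschitz homeomorphism
\[ J:\{1\leq|w|\leq e^\delta,\ \operatorname{Im}w\geq0\}\to\{|w|\leq e^\delta,\ \operatorname{Im}w\geq0\} \]
which is the identity on the outer semicircle and on the two real segments. It then maps the unit semicircle onto $[-1,1]$. Such a map exists because both sets are bi-Lipschitz images of a closed disc, and bi-Lipschitz maps of the circle extend radially. Extend $J$ to $|w|\geq1$ by $J(\overline w)=\overline{J(w)}$ and by $J(w)=w$ for $|w|\geq e^\delta$.
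\end{definition}

\begin{definition}
The \emph{discrepancy function} of a finite set $Z\subset[0,2\pi)$ is
\[ s_Z(\theta):=\#\big(Z\cap[0,\theta)\big)-\#Z\cdot\frac{\theta}{2\pi},\qquad0\leq\theta\leq2\pi. \]
It vanishes at $0$ and $2\pi$, and we extend it periodically.
\end{definition}

\begin{prop}\label{interpolation}
There is a quasiregular map $g:\C\to\C$ with dilatation $\lesssim1$ such that:
\begin{enumerate}
\item $g(z)=z^n$ for $|z|\leq1$, and $g(z)=z^M$ for $|z|\geq\exp(\delta/n)$;
\item $g=\pm1$ at every non-zero branched point of $g$.
\end{enumerate}
Suppose in addition that $d<4n$, and that $Z$ is a set of $d$ points with $|s_Z|\leq4$. Then $g$ can be chosen so that, for a constant $C_0\lesssim1$,
\begin{equation}\label{shear}
g(e^\zeta)=\exp\Big(M\zeta+2\pi i\Big(1-\frac{nt}{\delta}\Big)s_Z(\theta)\Big)\quad\textrm{ if }\zeta\in A\textrm{ and }\dist(\theta,Z)>\frac{C_0}{n}.
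\end{equation}
\end{prop}

\begin{proof}
If $d\geq4n$, take $F$ and $\psi_0$ from Lemma \ref{big}. If $d<4n$ and no $Z$ is given, let $Z$ consist of $d$ equally spaced points. For $d<4n$, let $m_k$ be the number of points of $Z$ in $[2\pi k/n,2\pi(k+1)/n)$. Then $m_k\leq d/n+8<12$, and we take $F$ and $\psi_0$ from Lemma \ref{small}. In both cases, at $\theta=2\pi k/n$,
\[ |\Theta(\theta)-M\theta|=2\pi\,|m_0+\dots+m_{k-1}-dk/n|\leq8\pi. \]
Since $\Theta'\asymp M$, it follows that $|\Theta(\theta)/M-\theta|\lesssim1/n$ for all $\theta$. Therefore
\[ \lambda(\zeta):=\zeta+i\Big(1-\frac{nt}{\delta}\Big)\Big(\frac{\Theta(\theta)}{M}-\theta\Big) \]
is a bi-Lipschitz homeomorphism of $A$ with constant $\lesssim1$. Put $\psi:=\lambda\circ\psi_0$. Then $M\psi=i\Theta$ along the walk, and $\psi$ is the identity on the outer circle.

Next we define a $2\pi iM$-periodic map $E$ on the closed right half-plane. On the half-strip $\pi a\leq\operatorname{Im}w\leq\pi(a+1)$, $a\in\Z$, let $E:=J\circ\exp$ if $[\pi a,\pi(a+1)]$ is, modulo $2\pi M$, the $\Theta$-interval of a side of an edge. On all other half-strips let $E:=\exp$. The map $E$ agrees with $\exp$ on the rays between the half-strips and for $\operatorname{Re}w\geq\delta$. It sends the half-strips injectively into the upper and lower half-planes alternately. So it is a local homeomorphism on the open right half-plane, with dilatation $\lesssim1$.

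Define $g$ by (1) and by
\[ g(e^\zeta):=E(M\psi(\zeta)),\qquad\zeta\in A\setminus F. \]
This is continuous across the outer circle, where $\operatorname{Re}M\psi=M\delta/n>\delta$. It is continuous across the inner circle by Remark \ref{theta}. It extends continuously across $F$, by the same remark and because $J$ takes equal values at conjugate points of the unit circle. Thus $g$ is continuous and piecewise Lipschitz, with dilatation $\lesssim1$ almost everywhere, and so it is quasiregular.

On $A\setminus F$ the map is locally injective. Near an interior point of an edge, the two sides are mapped injectively into opposite half-planes. Near a point of either boundary circle which is not a root, the two sides are mapped injectively to opposite sides of a circle. So every non-zero branched point of $g$ corresponds to a vertex of $F$. There $\Theta\in\pi\Z$ and $g=\pm1$, which proves (2).

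Finally, let $d<4n$. On a cell with $m_k=0$, the map $\psi_0$ is the identity and $\Theta(\theta)-M\theta=2\pi s_Z(\theta)$. So $M\psi$ is the exponent in (\ref{shear}) there. Moreover $\operatorname{Im}\psi=\theta+O(1/n)$ on such a cell, and $E(w)\neq e^w$ only if $\operatorname{Im}w/M$ is within $O(1/n)$ of the angles of a non-empty cell. This gives (\ref{shear}).
\end{proof}

\begin{rem}
The width of $A$ cannot be $o(1/n)$ if the dilatation is to stay bounded. Let $g$ be $K$-quasiregular and satisfy (1) with $M=n+1$. Then $|g(-1)-g(-e^{\delta/n})|\geq2$. On the other hand, $|g|\leq e^{2\pi}$ on the disc of radius $1/n$ about $-1$, by the maximum principle. Bounded $K$-quasiregular maps of a disc are equicontinuous, so $\delta$ is bounded below in terms of $K$.
\end{rem}

\section{Entire Functions}\label{entire}

We now apply Proposition \ref{interpolation} at each radius $r_j$, choosing the sets $Z$ so that the shears in (\ref{shear}) cancel. Each set must have bounded discrepancy on its own, to keep the dilatation bounded. The unions of the sets must have small discrepancy as well.

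\begin{lem}\label{points}
Let $q\geq1$, and let $d_1,\dots,d_m$ be positive integers with sum less than $2^q$. There are sets $Z_j\subset[0,2\pi)$ with $\#Z_j=d_j$ such that, for $1\leq j\leq m$,
\[ |s_{Z_j}|\leq4\qquad\textrm{and}\qquad|s_{Z_1}+\dots+s_{Z_j}|\leq q(q+2). \]
\end{lem}

\begin{proof}
Rescale $[0,2\pi)$ to $[0,1)$. Let $(v_k)_{k\geq0}=(0,\frac12,\frac14,\frac34,\dots)$ be the van der Corput sequence \cite{KN74}, obtained by reflecting the binary digits of $k$. Its first $a$ terms split, according to the binary expansion of $a$, into sets which are equally spaced modulo $1$. Hence
\begin{equation}\label{vdc}
\big|\#\{k<a:v_k<\xi\}-a\xi\big|\leq q\qquad\textrm{for }0\leq a<2^q,\ 0\leq\xi\leq1.
\end{equation}

Sort the indices $j$ into at most $q$ classes according to the value of $p$ with $2^p\leq d_j<2^{p+1}$. It suffices to treat one class, and to bound its partial sums by $q+2$. So assume that $p$ is the same for all $j$. Put $T_0:=0$, $T_j:=d_1+\dots+d_j$, $x_i:=i2^{-p}$ and
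\[ a_{i,j}:=\lfloor T_jx_{i+1}\rfloor-\lfloor T_jx_i\rfloor\in\big\{\lfloor T_j2^{-p}\rfloor,\lceil T_j2^{-p}\rceil\big\}. \]
Since $1\leq d_j2^{-p}<2$, we have $0\leq a_{i,j}-a_{i,j-1}\leq3$. Define
\[ Z_j:=\{x_i+2^{-p}v_k:0\leq i<2^p,\ a_{i,j-1}\leq k<a_{i,j}\}. \]
This set has $d_j$ points, and $s_{Z_j}(x_i)=\lfloor T_jx_i\rfloor-\lfloor T_{j-1}x_i\rfloor-d_jx_i$ lies in $(-1,1)$. On $[x_i,x_{i+1})$ the function $s_{Z_j}$ differs from this value by at most $3$, so $|s_{Z_j}|\leq4$. At $x_i+2^{-p}\xi$ with $0\leq\xi<1$, the sum $s_{Z_1}+\dots+s_{Z_j}$ equals
\[ \big(\lfloor T_jx_i\rfloor-T_jx_i\big)+\big(\#\{k<a_{i,j}:v_k<\xi\}-a_{i,j}\xi\big)+\big(a_{i,j}-T_j2^{-p}\big)\xi. \]
By (\ref{vdc}) this has modulus at most $q+2$.
\end{proof}

Fix the data of Theorem \ref{mainthm}. Replacing $\delta$ by $\delta/2$ only strengthens conclusion (1), so we may assume that the intervals
\[ I_j:=[t_j,\,t_j+\delta/M_j],\qquad t_j:=\log r_j, \]
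are pairwise disjoint. Put $d_j:=M_{j+1}-M_j$.

\begin{definition}\label{h}
For $q\geq1$, the \emph{$q$-th generation} is $G_q:=\{j\geq1:2^{q-1}\leq M_j<2^q\}$. From now on $q$ ranges over the non-empty generations only. Call the largest index in $G_q$ \emph{final}, and the others \emph{ordinary}.

The numbers $d_j$ with $j\in G_q$ ordinary have sum less than $2^{q-1}$, so each satisfies $d_j<M_j$. Let $Z_j$ be the sets given by Lemma \ref{points} for these numbers, and write $s_j:=s_{Z_j}$. Let $g_j$ be given by Proposition \ref{interpolation} with $(n,M)=(M_j,M_{j+1})$, and with $Z=Z_j$ when $j$ is ordinary. Set
\[ h(z):=\begin{cases}c_jz^{M_j}&\textrm{if }r_{j-1}\exp(\delta/M_{j-1})\leq|z|\leq r_j,\\ c_jr_j^{M_j}g_j(z/r_j)&\textrm{if }\log|z|\in I_j.\end{cases} \]
\end{definition}

Since $c_jr_j^{M_j}=c_{j+1}r_j^{M_{j+1}}$, the second formula remains valid in a neighborhood of its annulus. So $h$ is quasiregular on $\C$ with dilatation $\lesssim1$, and its value at each non-zero branched point is one of the numbers $\pm c_jr_j^{M_j}$.

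\begin{notation}
Let $b_q$ be the right endpoint of $I_j$ for the final index $j$ of $G_q$. Let $D_q:=(b_{q'},b_q]$, where $G_{q'}$ is the preceding generation; for the first generation let $D_q:=(-\infty,b_q]$. Thus $I_j\subset D_q$ for $j\in G_q$. Define
\[ \sigma_q(t,\theta):=\begin{cases}-\dfrac{2\pi}{\delta}s_j(\theta)&\textrm{if }t\in I_j\textrm{ for an ordinary }j\in G_q,\\ 0&\textrm{otherwise,}\end{cases}\qquad\sigma:=\sum_q\sigma_q. \]
Note that $|\sigma|\lesssim1$ and $\sigma(t,0)=0$.
\end{notation}

\begin{prop}\label{structure}
For all intervals $I$, angles $\theta$ and arcs $\Gamma$ of the circle,
\begin{align}
\Big|\int_I\sigma_q(t,\theta)\,\dd t\Big|&\lesssim q^22^{-q},\label{cancel}\\
\int_\R\osc_\Gamma\sigma_q(t,\cdot)\,\dd t&\lesssim|\Gamma|+q^22^{-q}.\label{osc}
\end{align}
Moreover, $\dd(h\circ\exp)$ is almost everywhere a non-zero complex multiple of a $1$-form
\[ \Omega=\dd\zeta+i\sigma\,\dd t+\alpha, \]
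where $\alpha$ vanishes unless $t\in\bigcup_jI_j$, and where, for almost every $\theta$,
\begin{equation}\label{alpha}
|\alpha|\lesssim1,\qquad\int_{D_q}|\alpha(t,\theta)|\,\dd t\lesssim q^22^{-q}.
\end{equation}
\end{prop}

\begin{proof}
Sums below run over ordinary $j\in G_q$. The intervals $I_j$ contained in $I$ contribute $-2\pi\sum s_j(\theta)/M_j$ to the integral in (\ref{cancel}). The weights $1/M_j\leq2^{1-q}$ decrease, so this is $O(q^22^{-q})$ by Lemma \ref{points} and summation by parts. At most two further $I_j$ meet $I$, and each contributes $O(2^{-q})$. This proves (\ref{cancel}).

Lemma \ref{points} also gives
\begin{equation}\label{count}
\sum_j\#(Z_j\cap\Gamma)\lesssim2^q|\Gamma|+q^2.
\end{equation}
Since $\osc_\Gamma s_j\leq\#(Z_j\cap\Gamma)+d_j|\Gamma|/2\pi$ and $|I_j|\lesssim2^{-q}$, (\ref{osc}) follows.

For $t\notin\bigcup_jI_j$ take $\Omega:=\dd\zeta$. If $t\in I_j$ with $j$ ordinary and $\dist(\theta,Z_j)>C_0/M_j$, take $\Omega:=M_{j+1}^{-1}\,\dd\log(h\circ\exp)$. By (\ref{shear}), and since $s_j'=-d_j/2\pi$ there,
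\[ \Omega=\dd\zeta+i\frac{M_j}{M_{j+1}}\sigma\,\dd t-i\Big(1-\frac{M_j(t-t_j)}{\delta}\Big)\frac{d_j}{M_{j+1}}\,\dd\theta. \]
So $|\alpha|\lesssim d_j2^{-q}$ at these points. Their contribution to the integral in (\ref{alpha}) is $\lesssim\sum d_j4^{-q}\leq2^{-q}$.

Everywhere else take $\Omega:=\dd\zeta+\mu\,\dd\overline\zeta$, where $\mu$ is the Beltrami coefficient of $h\circ\exp$. Then $|\alpha|\lesssim1$. For a given $\theta$, this last case occurs in $D_q$ only for the final index and, by (\ref{count}), for $O(q^2)$ ordinary indices. Each of them contributes $O(2^{-q})$.
\end{proof}

We next construct the change of angle that removes the shear. It is a local primitive of $\sigma_q$ in the variable $t$, in which oscillations of angular wavelength $y$ are integrated only over a distance $y$.

\begin{prop}\label{corrector}
There is a real Lipschitz function $Q_q$ on $\Cyl$, with compact support in $\{t\leq b_q\}$, such that:
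\begin{enumerate}
\item $|Q_q|\lesssim q^32^{-q}$;
\item $|\partial_\theta Q_q|\leq1/(4q^2)$ and $|\partial_tQ_q|\lesssim\mathbf 1_{D_q}(t)+q^{-2}$;
\item $\displaystyle\int_\R\big(|\sigma_q-\partial_tQ_q|^2+|\partial_\theta Q_q|^2\big)\,\dd t\lesssim q^42^{-q}$ for every $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta:=q^22^{-q}$, and let $B\geq1$ be a constant, depending only on $\delta$, to be fixed below. Since $\sigma_q(t,0)=0$, (\ref{osc}) for the whole circle gives
\begin{equation}\label{whole}
\int_\R\sup_\theta|\sigma_q(t,\theta)|\,\dd t\lesssim1.
\end{equation}
So if $Bq^2\eta>1$ we may take $Q_q=0$. Otherwise let $L\geq0$ be the largest integer with $2^{-L}\geq Bq^2\eta$. Note that $L\leq q$.

Fix a smooth $\chi\geq0$ supported in $[-1,1]$ with integral $1$. Let $P_l$ denote convolution in $\theta$ with $2^l\chi(2^l\theta)$. Put
\[ \tau_0:=P_0\sigma_q,\qquad\tau_l:=(P_l-P_{l-1})\sigma_q\quad(1\leq l\leq L), \]
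so that $\sum_l\tau_l=P_L\sigma_q$. Fix $l$ and write $y:=2^{-l}\geq\eta$. We claim that
\begin{equation}\label{tau}
\Big|\int_I\tau_l\,\dd t\Big|+y\Big|\int_I\partial_\theta\tau_l\,\dd t\Big|\lesssim\eta,\qquad\int_\R\big(|\tau_l|+y|\partial_\theta\tau_l|\big)\,\dd t\lesssim y.
\end{equation}
The first bound follows by convolving (\ref{cancel}) in $\theta$. For $l=0$ the second is (\ref{whole}). For $l\geq1$ the kernel defining $\tau_l$ has mean zero. So $|\tau_l|+y|\partial_\theta\tau_l|$ is at most a constant times the oscillation of $\sigma_q(t,\cdot)$ on $[\theta-2y,\theta+2y]$, and (\ref{osc}) applies.

Define
\[ W_l(t,\theta):=-\frac1y\int_0^y\!\int_t^{t+v}\tau_l(u,\theta)\,\dd u\,\dd v,\qquad R_l(t,\theta):=\frac1y\int_t^{t+y}\tau_l(u,\theta)\,\dd u. \]
Then $W_l$ is Lipschitz with compact support in $\{t\leq b_q\}$, and $\partial_tW_l=\tau_l-R_l$. By (\ref{tau}) and Fubini's theorem,
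\[ |W_l|\lesssim\eta,\qquad|R_l|+|\partial_\theta W_l|\lesssim\frac\eta y,\qquad\int_\R\big(|R_l|+|\partial_\theta W_l|\big)\,\dd t\lesssim y. \]
Multiplying the last two bounds gives
\begin{equation}\label{perscale}
\int_\R\big(|R_l|^2+|\partial_\theta W_l|^2\big)\,\dd t\lesssim\eta.
\end{equation}
None of the implied constants in (\ref{tau}) and after it depends on $B$.

Let $Q_q:=\sum_{l=0}^LW_l$. Then (1) holds. We have $\partial_tQ_q=P_L\sigma_q-\sum_lR_l$, and
\[ \sum_l\big(|R_l|+|\partial_\theta W_l|\big)\lesssim2^L\eta\leq\frac1{Bq^2}. \]
So (2) holds once $B$ is large enough, and we fix such a $B$. The function $\sigma_q-P_L\sigma_q$ is bounded, so (\ref{osc}) gives
\[ \int_\R|\sigma_q-P_L\sigma_q|^2\,\dd t\lesssim2^{-L}\lesssim q^2\eta. \]
Together with (\ref{perscale}) and Minkowski's inequality, this bounds the integral in (3) by a constant times $q^2\eta+(L+1)^2\eta\lesssim q^42^{-q}$.
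\end{proof}

To avoid questions of convergence, we first straighten truncations of $h$. For a final index $N$, let $h_N$ equal $h$ on $|z|\leq r_{N+1}$ and $c_{N+1}z^{M_{N+1}}$ outside this disc. Let $\phi_N$ be the quasiconformal map for which $h_N\circ\phi_N^{-1}$ is holomorphic, $\phi_N(0)=0$, and $\phi_N(z)/z\to1$ at $\infty$.

\begin{thm}\label{estimate}
For all final $N$ and all $z_0\neq0$, we have $|\log(\phi_N(z_0)/z_0)|\lesssim\varepsilon(|z_0|)$.
\end{thm}

\begin{proof}
We keep only the generations up to that of $N$, and set $\sigma$ and $\alpha$ equal to zero beyond them. Proposition \ref{structure} then describes $h_N$. Write $z_0=e^{\zeta_0}$ with $\zeta_0=t_0+i\theta_0$, and put
\[ \mathcal E:=\sum_qq^52^{-q}\min\{1,e^{b_q-t_0}\}. \]
If $j$ is the final index of $G_q$, then $q\leq\log_2(2M_j)$, $2^{-q}<1/M_j$ and $e^{b_q}\leq e^\pi r_j$. So the $q$-th term of $\mathcal E$ is $\lesssim q^{-2}\varepsilon(|z_0|)$, and it suffices to prove the bound with $\mathcal E$ in place of $\varepsilon(|z_0|)$.

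\smallskip
\noindent\emph{Step 1: the change of angle.} Let $Q:=\sum_qQ_q$ and $X(\zeta):=\zeta+iQ(\zeta)$. By Proposition \ref{corrector}(2), $|\partial_\theta Q|\leq\frac12$ and $|\partial_tQ|\lesssim1$. So $X$ is a bi-Lipschitz homeomorphism of $\Cyl$ with constant $\lesssim1$. It preserves $t$ and is the identity off a compact set. Where $t\in D_q$, only the $Q_{q'}$ with $q'\geq q$ can be non-zero. Hence
\begin{equation}\label{Qsmall}
|Q|\lesssim q^32^{-q}\ \textrm{ for }t\in D_q,\qquad|Q(\zeta_0)|\lesssim\mathcal E.
\end{equation}
Write $\Omega=\dd X+\beta$, so that
\begin{equation}\label{beta}
\beta=i\sigma\,\dd t-i\,\dd Q+\alpha=i(\sigma-\partial_tQ)\,\dd t-i\,\partial_\theta Q\,\dd\theta+\alpha.
\end{equation}
The form $\beta$ is bounded and has compact support. By Proposition \ref{corrector}(3), Minkowski's inequality over $q'\geq q$, and (\ref{alpha}),
\[ \int_{D_q}\big(|\beta|^2+|\alpha|\big)\,\dd t\lesssim q^42^{-q}. \]
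Put $X_0:=X(\zeta_0)$ and $k:=\kappa(X-X_0)$. By (\ref{kappa}) and the properties of $X$, we have $|k|\asymp|\kappa(\zeta-\zeta_0)|$ and $\dd A(X)\asymp\dd A(\zeta)$. Applying Lemma \ref{kernel} on each $D_q$ therefore gives
\begin{equation}\label{quadratic}
\iint_\Cyl\big(|\beta|^2+|\alpha|\big)|k|\,\dd A(X)\lesssim\mathcal E.
\end{equation}

\smallskip
\noindent\emph{Step 2: reduction to a linear term.} Define $\Phi$ by $\Phi(e^{X(\zeta)})=\phi_N(e^\zeta)$ and $\Phi(0)=0$. It satisfies the hypotheses of Corollary \ref{keycor}, with dilatation $\lesssim1$. Let $\nu$ be the Beltrami coefficient of $\Phi\circ\exp$, regarded as a function of $X$. Since $h_N\circ\phi_N^{-1}$ is holomorphic, $\Omega$ is almost everywhere a multiple of $\dd X+\nu\,\dd\overline X$.

Write $\beta=\beta_1\,\dd X+\beta_2\,\dd\overline X$, so that $|\beta_1|+|\beta_2|\lesssim|\beta|$. Then $\beta_2=(1+\beta_1)\nu$. Since $|\nu|<1$, we get
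\[ |\nu|\leq|\beta_1|+|\beta_2|\lesssim|\beta|,\qquad|\nu-\beta_2|=|\beta_1||\nu|\lesssim|\beta|^2. \]
Now $\phi_N(z_0)/z_0=e^{iQ(\zeta_0)}\Phi(e^{X_0})/e^{X_0}$. So Corollary \ref{keycor}, (\ref{Qsmall}) and (\ref{quadratic}) give
\[ \Big|\log\frac{\phi_N(z_0)}{z_0}\Big|\lesssim\mathcal E+\Big|\iint_\Cyl\beta_2k\,\dd A(X)\Big|. \]

\smallskip
\noindent\emph{Step 3: the linear term.} We have $\beta\wedge\dd X=2i\beta_2\,\dd A(X)$ and $\dd t\wedge\dd X=i\,\dd A(X)$. So by (\ref{beta}),
\[ 2i\iint\beta_2k\,\dd A(X)=-\iint(\sigma\circ X^{-1})k\,\dd A(X)-i\iint\dd Q\wedge k\,\dd X+\iint\alpha\wedge k\,\dd X. \]
The third term is $O(\mathcal E)$ by (\ref{quadratic}). The function $Q\circ X^{-1}$ is Lipschitz with compact support. So by the Cauchy--Pompeiu formula the second term has modulus $2\pi|Q(\zeta_0)|\lesssim\mathcal E$.

For the first term, fix $q$ and an angle $\theta$. By (\ref{Qsmall}), $X^{-1}$ moves angles by $O(q^32^{-q})$ when $t\in D_q$. Hence
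\[ |\sigma_q\circ X^{-1}(t,\theta)-\sigma_q(t,\theta)|\leq\osc_\Gamma\sigma_q(t,\cdot) \]
for an arc $\Gamma$ of length $O(q^32^{-q})$ which does not depend on $t$. By (\ref{cancel}) and (\ref{osc}),
\[ \Big|\int_I\sigma_q\circ X^{-1}(t,\theta)\,\dd t\Big|\lesssim q^32^{-q} \]
for all intervals $I$. Apply Lemma \ref{kernel} in the variable $X$ and sum over $q$. This shows that the first term is $O(\mathcal E)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The maps $\phi_N$ are $K$-quasiconformal with $K\lesssim1$, and they fix $0$. By Theorem \ref{estimate}, $|\phi_N(1)|\asymp1$. So a subsequence converges locally uniformly, together with the inverses, to a $K$-quasiconformal map $\phi$, and $\phi$ satisfies (3). The function $f:=h\circ\phi^{-1}$ is a locally uniform limit of the functions $h_N\circ\phi_N^{-1}$, so it is entire. It satisfies (1), and it is transcendental because $M_j\to\infty$.

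The critical points of $f$ are the images under $\phi$ of the branched points of $h$, which gives the statement about critical values. On the curve $\phi(\{|z|=r_j\})$ we have $|f|=|c_j|r_j^{M_j}$. The ratio of consecutive such values is $(r_{j+1}/r_j)^{M_{j+1}}\geq e^\delta$, so they tend to infinity. Every path to infinity crosses all but finitely many of these curves, so $f$ has no finite asymptotic value.
\end{proof}

\begin{rem}
Definition \ref{h} makes sense also when $r_j\to r_\infty<\infty$. Straightening $h$ on the disc $|z|<r_\infty$ gives conclusions (1) and (2) there, with $K$ depending only on $\delta$. This removes the bound on $M_{j+1}/M_j$ from \cite[Theorem B]{BL23} too.
\end{rem}

\begin{rem}\label{oldfails}
Some care in placing the trees is necessary. Take $M_j=j$ and $r_j=j^5$. The quasiregular map of \cite{BL23} then has one zero in each thin annulus, and the arguments of these zeros tend to $0$. Suppose that its straightening map satisfied $\phi(z)/z\to1$. Then $f$ would have order $1/5$, with about $r^{1/5}$ zeros in $|z|\leq r$, lying asymptotically on the positive axis. The classical asymptotics for such products \cite[Chapters I and II]{Lev80} would give
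\[ \log|f(re^{i\theta})|\sim\frac{\pi\cos((\theta-\pi)/5)}{\sin(\pi/5)}\,r^{1/5}, \]
locally uniformly for $0<\theta<2\pi$. This depends on $\theta$, which is impossible since $|f|$ is constant on the asymptotically round curves $\phi(\{|z|=r_j\})$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{sharp}]
After rescaling, $r=a=1$. Let $\eta$ be the maximum in question. We may assume that $\eta\leq(\log n)/n$ and that $n$ is large. Then the boundary curves of $U:=\phi(\{1/4<|z|<4\})$ wind once around $0$, and $0\notin\overline U$. By the argument principle, $f$ has exactly one zero $w_0=\phi(z_0)$ in $U$, and necessarily $1<|z_0|<\exp(\pi/n)$. So
\[ v(w):=\log\left|\frac{f(w)}{w^n(w-w_0)}\right| \]
is harmonic on $U$ and continuous on $\overline U$.

On $\partial U$ the distance $|w-w_0|$ lies between two positive absolute constants. Hence $v\leq n\eta+O(1)$ on $\partial U$, and so throughout $U$. On the other hand, at $w_1:=\phi(z_0/|z_0|)$ we have $|f(w_1)|=1$, $|w_1|\leq e^\eta$ and $|w_1-w_0|=O((\log n)/n)$. Thus
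\[ v(w_1)\geq\log n-\log\log n-n\eta-O(1). \]
It follows that $2n\eta\geq\log n-\log\log n-O(1)$, which proves the theorem for large $n$.
\end{proof}

\section{A Dynamical Application}\label{dynamics}

In dynamical applications one often needs $\phi$ to be close to the identity on the whole plane. Conclusion (3) of Theorem \ref{mainthm} gives this as soon as the first degree is large:
\[ \sup_{z\neq0}\Big|\log\frac{\phi(z)}{z}\Big|\lesssim\frac{(\log2M_1)^7}{M_1}. \]
This holds uniformly in all the other parameters. It is a quantitative counterpart of the limiting argument in \cite[Section 5]{BL23}.

The same section of \cite{BL23} constructs multiply connected wandering domains under the conditions (\ref{old}). We now do this for every sequence of degrees, and we confine the Julia set near infinity to explicit thin annuli.

\begin{thm}\label{wandering}
Let $(M_j)$ be any strictly increasing sequence of positive integers. Choose $r_1>0$ and $c$ with $|c|r_1^{M_1-1}\geq e^\pi$, and define $r_{j+1}:=|c_j|r_j^{M_j}$ recursively. These sequences are $\pi$-permissible. Let $f$ and $C$ be as in Theorem \ref{mainthm}, and put $\epsilon_j:=4C\varepsilon(r_j)$, so that $\epsilon_j\to0$. Then for all large $j$ the annulus
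\[ B_j:=\{z:r_je^{\epsilon_j}<|z|<r_{j+1}e^{-\epsilon_{j+1}}\} \]
satisfies $f(B_j)\subset B_{j+1}$, and it lies in a multiply connected wandering domain of $f$.
\end{thm}

\begin{proof}
We have $r_2/r_1\geq e^\pi$ and $r_{j+2}/r_{j+1}=(r_{j+1}/r_j)^{M_{j+1}}$, which gives permissibility. Let $j$ be large, and put
\[ B_j':=\{z:r_je^{\epsilon_j/2}<|z|<r_{j+1}e^{-\epsilon_{j+1}/2}\}. \]
The function $\varepsilon$ is non-increasing and satisfies $\varepsilon(r/2)\leq2\varepsilon(r)$. So conclusion (3), applied on the two boundary circles of $B_j'$, shows that $B_j\subset\phi(B_j')$. By (\ref{eps}), $\epsilon_j/2\geq\pi/M_j$ for large $j$. Hence $f\circ\phi(z)=c_{j+1}z^{M_{j+1}}$ on $B_j'$, and
\[ f(B_j)\subset\{w:r_{j+1}e^{M_{j+1}\epsilon_j/2}<|w|<r_{j+2}e^{-M_{j+1}\epsilon_{j+1}/2}\}. \]
The right-hand side lies in $B_{j+1}$, because $M_{j+1}\geq2$ and $(\epsilon_j)$ is non-increasing.

The iterates of $f$ therefore tend to infinity uniformly on $B_j$, so $B_j$ lies in a Fatou component. For large $j$ it surrounds a point of the Julia set, so that component is multiply connected. By a theorem of Baker \cite[Theorem 3.1]{Bak84}, every multiply connected Fatou component of a transcendental entire function is a wandering domain.
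\end{proof}

\begin{rem}
For $M_j=j$ we have $\epsilon_j=O((\log j)^7/j)$. Outside a bounded set, the Julia set of $f$ then lies in annuli of this relative width about the circles $|z|=r_j$. If $c>0$, all non-zero singular values of $f$ are among the points $\pm r_j$.
\end{rem}

\end{document}
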